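\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\numberwithin{equation}{section}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}

\def\a{\alpha}
\def\eps{\varepsilon}
\def\vk{\varkappa}
\def\f{\varphi}
\def\s{\sigma}
\def\aut#1{\mathrm{Aut}(#1)}
\def\out#1{\mathrm{Out}(#1)}
\def\inn#1{\mathrm{Inn}(#1)}
\def\sym#1{\mathrm{Sym}(#1)}
\def\str#1{\langle#1\rangle}
\def\inv{^{-1}}
\def\sle{\subseteq}
\def\Z{\mathbf Z}
\def\cB{\mathscr B}
\def\cC{\mathscr C}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Outer automorphisms in arbitrary infinite rank]
{Rigidity of the outer automorphism groups of free groups of arbitrary infinite rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The outer automorphism group of every free group of infinite rank is
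shown to be complete. More generally, every isomorphism between
subgroups of small index in such groups is induced by an isomorphism
of the underlying free groups. Along the way we establish the small
index property for free groups of all infinite ranks.
\end{abstract}

\section*{Introduction}

A group is \emph{complete} if it has trivial center and only inner
automorphisms. For a free group $F_n$ of finite rank, completeness of
$\aut{F_n}$, $n\ge2$, is due to Dyer and Formanek \cite{DFo}, and
completeness of $\out{F_n}$, $n\ge3$, to Khramtsov \cite{Khr}; see also
Bridson and Vogtmann \cite{BrdVo}. Farb and Handel \cite{FH} for
$n\ge4$, and Horbez and Wade \cite{HW} for $n\ge3$, went further: every
isomorphism between subgroups of finite index in $\out{F_n}$ is the
restriction of an inner automorphism.

For a free group $F$ of infinite rank $\vk$, Tolstykh proved that
$\aut F$ is complete \cite{To:Towers}, and recently that $\out F$ is
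complete if $\vk=\aleph_0$ \cite{To:Out}. He suggested in \cite{To:Out}
that the restriction on the rank is unnecessary. The obstacle was the
\emph{small index property}, the statement that every subgroup of index
at most $\vk$ in $\aut F$ contains the pointwise stabilizer of fewer
than $\vk$ elements of $F$. Bryant and Evans \cite{BrEv} obtained it for
$\vk=\aleph_0$ by Baire category methods. The uncountable case is posed
as a problem in \cite{To:Nilps}, where the analogous statement is proved
for free nilpotent groups.

We settle both questions: for every infinite $\vk$ the group $F$ has the
small index property (Corollary \ref{sip}) and the group $\out F$ is
complete (Corollary \ref{complete}). Completeness is a special case of
the following counterpart of the theorem of Farb and Handel, which
appears to be new in countable rank as well.

\begin{quote}
\emph{Let $F$ and $F^*$ be free groups of infinite rank, and let
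$\Sigma\le\out F$ and $\Sigma^*\le\out{F^*}$ be subgroups of index at
most the rank of $F$ and of $F^*$, respectively. Then every isomorphism
$\Sigma\to\Sigma^*$ is induced by an isomorphism $F\to F^*$.}
\end{quote}

Theorem \ref{main} proves this for all \emph{open} subgroups, that is,
subgroups containing the image of the pointwise stabilizer of a set of
cardinality less than the rank. If $\vk=\aleph_0$ or $2^\vk=\vk^+$, this
covers all subgroups of index less than $|\out F|$; for other $\vk$ we
make no claim about non-open subgroups of intermediate index. A
by-product of the proof is the Bergman property for $\aut F$ in every
infinite rank (Corollary \ref{bergman}). This answers a question of
Bergman whose countable case was settled in \cite{To:Berg}.

Section 1 deals with the small index property. We write every
automorphism as a product of four triangular ones. We then show that a
suitable family of $\vk$ permutations of a basis, when its members are
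multiplied by arbitrary triangular automorphisms, remains simultaneously
conjugate to the original family. This explicit conjugation takes the
place of the generic automorphisms of \cite{HHLS,BrEv}. The splitting of
an automorphism into factors that fix a large part of a basis resembles
Swan's argument for free abelian groups (see \cite{To:Berg}), and the
final counting of cosets is in the manner of \cite{DNT,To:Nilps}.

Section 2 describes centralizers of involutions, and Section 3 contains
the proof of the main theorem. We follow the general plan of
\cite{To:Out}: recognize the extremal involutions, find a copy of the
free group in the centralizer of one of them, and finish with subgroups
of small index. The first step is done differently here, since it has to
work inside a subgroup. No result of \cite{To:Out} is assumed.

Throughout, $F$ is free of infinite rank $\vk$ with a basis $\cB$, and
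$\Gamma=\aut F$, $G=\out F$. We write $\widehat\s$ for the image in $G$
of $\s\in\Gamma$, $\tau_a$ for the map $w\mapsto awa\inv$, and
$\Gamma_{(U)}$ for the pointwise stabilizer of $U\sle F$. A set is
\emph{small} if its cardinality is less than $\vk$. Any small subset of
$F$ lies in the subgroup generated by a small subset of $\cB$. The union
of a small family of small sets \emph{of equal cardinality} is small,
even if $\vk$ is singular.

\section{The small index property}

For $\cC\sle\cB$ we identify $\sym\cC$ with the group of automorphisms
that permute $\cC$ and fix the rest of $\cB$. We need two results of
Dixon, Neumann and Thomas \cite[Theorem $2^\flat$ and the lemma on
p.~580]{DNT} about a set $\cC$ of cardinality $\vk$.
\begin{itemize}
\item[(S1)] Every subgroup of index at most $\vk$ in $\sym\cC$ contains
$\sym{\cC\setminus W}$ for some small $W$.
\item[(S2)] If $\cC=\cC_1\cup\cC_2$ and $|\cC_1\cap\cC_2|=\vk$, then
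$\sym{\cC_1}$ and $\sym{\cC_2}$ generate $\sym\cC$.
\end{itemize}

In this section $U$ is a small subset of $\cB$, $\cC=\cB\setminus U$ and
$S=\sym\cC$. Put $\theta=\aleph_0$ if $\vk=\aleph_0$, and
$\theta=\aleph_1$ otherwise.

A \emph{frame} on a set of cardinality $\vk$ is a partition of it into
nonempty \emph{cells} of size less than $\theta$, each assigned an
ordinal less than $\theta$ as its \emph{level}, such that there are
exactly $\vk$ cells of each possible level and size. Given a frame on
$\cC$, let $L_\xi$ be the subgroup generated by $U$ and the cells of
level less than $\xi$. Call $\a\in\Gamma_{(U)}$ \emph{triangular} if
\begin{equation}\label{tri}
\a^{\pm1}D\sle\str{L_\xi,D}\quad\text{for every $\xi$ and every cell $D$
of level $\xi$.}
\end{equation}
Equivalently, $\a$ maps each of the subgroups $L_\xi$ and
$\str{L_\xi,D}$ onto itself. Thus the triangular automorphisms form a
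group. Fix one frame on $\cC$, and let $T$ be its group. Since $S$ is
transitive on frames, the group of any other frame is an $S$-conjugate
of $T$.

\begin{Lem}\label{conj}
There are $\pi_i\in S$ $(i<\vk)$ such that for every family
$(\a_i)_{i<\vk}$ in $T$ some $\gamma\in\Gamma_{(U)}$ satisfies
$$
\gamma\pi_i\gamma\inv=\pi_i\a_i\qquad(i<\vk).
$$
\end{Lem}

\begin{proof}
Let $\Lambda$ be the free group on generators $g_i$ $(i<\vk)$. As
$|\Lambda|=\vk$, the cells of level $\xi$ and size $m$ can be listed as
$$
D(\xi,m,g)=\{b(\xi,m,g,k):k<m\},\qquad g\in\Lambda.
$$
Define a homomorphism $\pi:\Lambda\to S$ by
$\pi(h)\,b(\xi,m,g,k)=b(\xi,m,hg,k)$, and put $\pi_i=\pi(g_i)$. The
group $\pi(\Lambda)$ preserves the frame, so it normalizes $T$.

Given the $\a_i$, define a homomorphism $\rho:\Lambda\to\Gamma_{(U)}$ by
$\rho(g_i)=\pi_i\a_i$. Then $\rho(g)\in\pi(g)T$ for all $g$. Let
$\gamma$ be the endomorphism of $F$ that fixes $U$ pointwise and
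satisfies
$$
\gamma\, b(\xi,m,g,k)=\rho(g)\,b(\xi,m,1,k).
$$
Evaluation on $\cB$ gives $\gamma\pi(h)=\rho(h)\gamma$ for all
$h\in\Lambda$. It remains to prove that $\gamma$ is bijective.

We show by induction on $\xi\le\theta$ that $\gamma$ restricts to an
automorphism of $L_\xi$. This is clear for $\xi=0$ and at limit stages.
Assume it for some $\xi<\theta$, and let $D=D(\xi,m,g)$ and
$D_1=D(\xi,m,1)$. The automorphism $\rho(g)$ maps $L_\xi$ onto itself and
$L_\xi*\str{D_1}$ onto $L_\xi*\str D$. Hence $\gamma$ maps $D$
bijectively onto a basis of a free complement of $L_\xi$ in
$L_\xi*\str D$, and so restricts to an automorphism of $L_\xi*\str D$.
The group $L_{\xi+1}$ is the free product of these groups amalgamated
over $L_\xi$, which gives the induction step. Finally, $L_\theta=F$.
\end{proof}

\begin{Lem}\label{factor}
Every $\s\in\Gamma_{(U)}$ is a product of four $S$-conjugates of
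elements of $T$.
\end{Lem}

\begin{proof}
Call $\a\in\Gamma_{(U)}$ \emph{layered} if $\cC$ has a partition into
nonempty sets $D_i$ $(i<\vk)$ of size less than $\theta$ such that $\a$
maps each of the subgroups
$$
K_i=\str{U,\ D_j:j<i}
$$
onto itself.

I. \emph{The automorphism $\s$ is a product of two layered ones.}

If $\vk>\aleph_0$, then $\s$ itself is layered. Indeed, well-order $\cC$
in type $\vk$ and suppose that the $D_j$ with $j<i$ are chosen. Their
union is small, so there is a first unused $b\in\cC$. Starting from
$\{b\}$ and repeatedly adding the letters that occur in images under
$\s^{\pm1}$, we obtain a countable $E\sle\cB$ with $b\in E$ and
$\s\str E=\str E$. Let $D_i$ consist of the unused elements of
$E\cap\cC$. This process exhausts $\cC$ in $\vk$ steps.

If $\vk=\aleph_0$, choose finite sets
$U=E_0\subsetneq E_1\subsetneq\cdots$ with union $\cB$ such that
$\s^{\pm1}E_n\sle\str{E_{n+1}}$. Put $P_n=\str{E_n}$ for even $n$, and
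$P_n=\s\str{E_n}$ for odd $n$. The $P_n$ form an increasing chain of
free factors of $F$ with union $F$, and $P_n$ has rank $|E_n|$. By the
Kurosh theorem $P_n$ is a free factor of $P_{n+1}$. Extending bases step
by step, we find $\a\in\Gamma_{(U)}$ with $\a\str{E_n}=P_n$ for all $n$.
Now $\a$ preserves $\str{E_n}$ for even $n$, and $\a\inv\s$ preserves it
for odd $n$. So both are layered.

II. \emph{A layered automorphism $\a$ is a product of two layered
automorphisms, each fixing $\vk$ of the sets $D_i$ pointwise.}

Partition $\vk$ into sets $I,J$ of cardinality $\vk$. Let $\a_1$ be the
endomorphism that agrees with $\a$ on $D_i$ for $i\in I$ and fixes the
other elements of $\cB$. Since
$$
K_{i+1}=K_i*\str{D_i}=K_i*\a\str{D_i},
$$
induction shows that $\a_1$ restricts to an automorphism of every $K_i$.
So $\a_1$ is a layered automorphism fixing $D_i$ pointwise for $i\in J$,
and $\a_1\inv\a$ is one fixing $D_i$ pointwise for $i\in I$.

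III. \emph{If a layered $\a$ fixes $D_i$ pointwise for all $i$ in a set
$J$ of cardinality $\vk$, then $\a$ is triangular for some frame.}

Put an arbitrary frame on $\bigcup_{i\in J}D_i$, disregarding the
partition of this set into the $D_i$. We add the sets $D_i$,
$i\notin J$, as further cells, and define their levels by recursion on
$i$. Fewer than $\theta$ letters occur in the words of $\a^{\pm1}D_i$.
Those outside $U\cup D_i$ belong to sets $D_j$ with $j<i$, and hence to
cells whose levels are already defined. As $\theta$ is regular, we can
give $D_i$ a level greater than all these levels. We obtain a frame on
$\cC$ for which \eqref{tri} holds.
\end{proof}

\begin{Th}\label{key}
A subgroup $\Sigma$ of $\Gamma_{(U)}$ that contains
$\sym{\cB\setminus U}$ and has index less than $2^\vk$ in $\Gamma_{(U)}$
is equal to $\Gamma_{(U)}$.
\end{Th}

\begin{proof}
By Lemma \ref{factor} it is enough to show that every $\a\in T$ lies in
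$\Sigma$. For each $I\sle\vk$, Lemma \ref{conj} gives
$\gamma_I\in\Gamma_{(U)}$ with
$$
\gamma_I\pi_i\gamma_I\inv=
\begin{cases}\pi_i\a,& i\in I,\\ \pi_i,& i\notin I.\end{cases}
$$
There are distinct $I,J$ such that $\gamma=\gamma_I\gamma_J\inv$ lies in
$\Sigma$. We may assume that there is an $i\in I\setminus J$. Then
$\a=\pi_i\inv\gamma\pi_i\gamma\inv\in\Sigma$.
\end{proof}

\begin{Cor}\label{sip}
{\rm(i)} Every subgroup of index at most $\vk$ in $\Gamma_{(U)}$
contains $\Gamma_{(W)}$ for a small set $W$ with $U\sle W\sle\cB$. In
particular, every free group of infinite rank has the small index
property.

{\rm(ii)} The group $\Gamma_{(U)}$ has no proper subgroup of index less
than $\vk$.
\end{Cor}

\begin{proof}
(i) By (S1) the subgroup contains $\sym{\cB\setminus W}$ for some such
$W$. Apply Theorem \ref{key}, with $W$ in place of $U$, to its
intersection with $\Gamma_{(W)}$.

(ii) Let $\Sigma$ have index less than $\vk$. Then $\Sigma\cap S$ has
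fewer than $\vk$ conjugates in $S$. By (S1) they contain the pointwise
stabilizers in $S$ of small sets of one and the same cardinality. So
their intersection $N$ contains $\sym{\cC\setminus W}$ for a small
$W\sle\cC$. Being normal in $S$, the group $N$ also contains
$\sym{\cC\setminus W_1}$ for a small $W_1$ disjoint from $W$. By (S2),
$N=S$, and Theorem \ref{key} applies.
\end{proof}

The next statement is not needed later.

\begin{Cor}\label{bergman}
Let $\Gamma$ be the union of a chain $X_0\sle X_1\sle\cdots$ of subsets
with $X_n=X_n\inv$ and $X_nX_n\sle X_{n+1}$. Then $\Gamma=X_n$ for some
$n$. In particular, $\Gamma$ has finite width with respect to every
generating set.
\end{Cor}

\begin{proof}
Take $U=\varnothing$. The same assertion for $S=\sym\cB$ is known
\cite{Berg}, so $S$ is contained in a member of the chain. Suppose that
$\s_n\notin X_n$ for every $n$. Factor each $\s_n$ by Lemma
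\ref{factor}, and apply Lemma \ref{conj} to the countably many elements
of $T$ that occur. We obtain a single $\gamma$ such that all $\s_n$ lie
in $(S\gamma S\gamma\inv)^4S$. This set is contained in some $X_m$, a
contradiction.
\end{proof}

\section{Centralizers of involutions}

For $U\sle F$ let $G_U$ be the image of $\Gamma_{(U)}$ in $G$. Thus a
subgroup of $G$ is \emph{open} if it contains $G_U$ for a small $U$.
Conjugates and finite intersections of open subgroups are open. By
Corollary \ref{sip}, a subgroup of index at most $\vk$ in an open
subgroup is open.

If $U$ contains two noncommuting elements, then
$\Gamma_{(U)}\cap\inn F=1$, so every element of $G_U$ has a unique lift
to $\Gamma_{(U)}$. We shall use this repeatedly. It implies, for
instance, that
\begin{equation}\label{hausdorff}
\bigcap\{G_V: V\sle F\text{ finite}\}=1.
\end{equation}
Each of the groups $G_V$ in \eqref{hausdorff} has index at most $\vk$.

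By a theorem of Dyer and Scott \cite[Theorem 3]{DSc}, for an involutory
automorphism $\f$ of a free group of any rank, the group is the free
product of the fixed subgroup of $\f$ and a nonempty family of
$\f$-invariant \emph{pieces}. Each piece is of one of two forms:
\begin{itemize}
\item[(a)] it has a basis $\{z,z'\}$ whose elements are interchanged by
$\f$;
\item[(b)] it is $\str x*K$, where $x\ne1$, $\f x=x\inv$, and
$\f k=xkx\inv$ for $k\in K$.
\end{itemize}
In particular, $\f$ has the eigenvalue $-1$ on the abelianization. As in
\cite{To:Towers,To:Out}, we call $\f$ and $\widehat\f$ \emph{extremal}
if there is just one piece, and it is of the form (b) with $K=1$.

Given a decomposition $F=H*\str x$, we regard $\aut H$ as a subgroup of
$\Gamma$ by letting it fix $x$. For $h\in H$, let $\eta_h$ be the
element of $\inn H\le\aut H$ determined by $h$; so $\eta_h$ fixes $x$
and conjugates $H$ by $h$. Part (ii) of the next lemma is known
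\cite[Lemmas 2.3 and 2.6]{To:Out}; we include a short proof.

\begin{Lem}\label{cent}
Let $F=H*\str x*K$, and let $\f$ fix $H$ pointwise and act on
$\str x*K$ as in {\rm(b)}.

{\rm(i)} The fixed subgroups of $\f$ and $\tau_x\inv\f$ are $H$ and $K$,
respectively.

{\rm(ii)} Let $K=1$. Every automorphism commuting with $\f$ preserves
$H$ and takes $x$ to $hx^{\pm1}h\inv$ for some $h\in H$. The group
$\str\f\times\aut H$ maps isomorphically onto the centralizer of
$\widehat\f$ in $G$.
\end{Lem}

\begin{proof}
Identify $F$ with $\inn F$, and put $\f'=\tau_x\inv\f$. Then $\f'$ is an
involution, and $\f\f'=\tau_x$. Eliminating $x$ from the presentation of
$E=F\rtimes\str\f\le\Gamma$, we get
$$
E=(\str\f\times H)*(\str{\f'}\times K).
$$
The centralizer of a nontrivial element of a free factor lies in that
factor. This proves (i).

Let $K=1$ and $E_1=\str\f\times H$. Suppose that $\s$ commutes with
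$\f$. Then $\s$ preserves $H$ and normalizes $E$ and $E_1$. So the
involution $\chi=\s\f'\s\inv$ generates $E$ together with $E_1$. Write
$\chi=e\chi_0e\inv$, where $e\in E_1$ and the normal form of $\chi_0$ in
$E_1*\str{\f'}$ begins and ends with $\f'$. An alternating product of
copies of $\chi_0$ and nontrivial elements of $E_1$ admits no
cancellation. Hence $\f'\in\str{E_1,\chi_0}$ forces $\chi_0=\f'$. Thus
$e\inv\s$ commutes with $\f$ and $\f'$, and therefore fixes $x$. We
conclude that $\s=\tau_h\f^\eps\a$ with $h\in H$, $\eps\in\{0,1\}$ and
$\a\in\aut H$. This proves the first assertion of (ii).

If only $\widehat\s$ commutes with $\widehat\f$, then $\s\f\s\inv$ is an
involution of $E$, and so is conjugate in $E$ to $\f$ or to $\f'$. The
second case is excluded by (i). As $E=F\str\f$, some lift of
$\widehat\s$ commutes with $\f$. So $\str\f\times\aut H$ maps onto the
centralizer of $\widehat\f$. Finally, if $\tau_w$ preserves $H$ and
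takes $x$ to $x^{\pm1}$, then $w=1$. Hence the map is injective.
\end{proof}

Accordingly, we shall also regard $\aut H$ and $\inn H$ as subgroups of
$G$. For $b\in\cB$, let $\psi_b$ be the extremal involution that inverts
$b$ and fixes $M_b=\str{\cB\setminus\{b\}}$ pointwise.

\begin{Lem}\label{four}
The product of four distinct, pairwise commuting extremal involutions of
$G$ is nontrivial.
\end{Lem}

\begin{proof}
Let $\widehat\f$ be one of them, with $F=H*\str x$ as above, and let $f$
be another. By Lemma \ref{cent}, $f=\widehat\f^{\,\eps}\widehat\a$,
where $\a\in\aut H$ is an involution. Now $\a$ has the eigenvalue $-1$
on the abelianization of $H$, whereas the $(-1)$-eigengroup of $f$ on
the abelianization of $F$ has rank one. Hence $\eps=0$. So the other
three involutions lie in $\aut H$, and $\widehat\f$ does not.
\end{proof}

Part (i) of the following lemma is a variant of the description of small
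conjugacy classes in \cite{To:Small}.

\begin{Lem}\label{inner}
{\rm(i)} If $W\sle\cB$ is small and $\a\in\Gamma$ centralizes
$\Gamma_{(W)}$, then $\a$ is inner.

{\rm(ii)} Every open subgroup has trivial centralizer in $G$.
\end{Lem}

\begin{proof}
(i) Take distinct $b,c\in\cB\setminus W$. The fixed subgroup of
$\Gamma_{(W\cup\{b\})}$ is $\str{W,b}$, so $\a$ preserves it. Write
$\a b=w(b)$, a reduced word in $b$ with coefficients in $\str W$. Then
$\a p=w(p)$ for every $p$ in the $\Gamma_{(W)}$-orbit of $b$. In
particular, $b$ does occur in $w(b)$, and
$$
w(bc)=w(b)w(c).
$$
No letter $b^{\pm1}$ or $c^{\pm1}$ cancels on either side, and on the
right all occurrences of $b$ precede all occurrences of $c$. This forces
$w(b)=ubu'$ with $u,u'\in\str W$, and then $u'u=1$. So $\a$ agrees with
$\tau_u$ on the orbit of $b$. The orbit contains $\cB\setminus W$ and
$bW$, and therefore generates $F$.

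(ii) Let $s$ centralize $G_W$, where $W\sle\cB$ is small and $|W|\ge2$,
and take $b,c$ as before. By Lemma \ref{cent},
$s=\widehat\psi_b^{\,\eps}\widehat\a$ with $\a\in\aut{M_b}$. Part (i),
applied to $M_b$, shows that $\a\in\inn{M_b}$. Hence $s$ has a lift $\s$
that fixes $M_b$ pointwise. Both $\s$ and the transposition $(b\ c)$ lie
in $\Gamma_{(W)}$, so they commute in $\Gamma$. Since $\s c=c$, we get
$\s b=b$.
\end{proof}

For $Z\le G$, let $Q(Z)$ be the group of all elements of $Z$ that
centralize $Z\cap\Omega$ for some open $\Omega\le G$. This is the usual
\emph{quasi-center} of $Z$ as a topological group.

\begin{Prop}\label{quasi}
Let $U\sle F$ be a small set containing two noncommuting elements, and
let $G_U\le\Sigma\le G$. Let $\f\in\Gamma_{(U)}$ be an involution with
fixed subgroup $H$ and exactly one piece, and let $Z$ be the centralizer
of $\widehat\f$ in $\Sigma$.

{\rm(i)} If $\f$ is extremal, then
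$Q(Z)=\str{\widehat\f}\times\inn H$ and $[Z,Q(Z)]=\inn H$.

{\rm(ii)} Otherwise $Q(Z)$ contains an involution other than
$\widehat\f$, or a subgroup isomorphic to $\Z^2$.
\end{Prop}

\begin{proof}
We have $U\sle H$. Two observations will be used. First, an automorphism
that preserves $H$ and is inner on $H$ has its image in $G_U\le\Sigma$.
Second, if $W\supseteq U$, then an element of $Z\cap G_W$ has a lift
$\gamma\in\Gamma_{(W)}$ that commutes with $\f$, and hence preserves
$H$.

(i) Let $F=H*\str x$ with $\f x=x\inv$. For $h\in H$ we have
$\widehat\eta_h\in Z$ by the first observation. Take $W=U\cup\{x,h\}$ in
the second. Then every $\gamma$ lies in $\aut H$ and fixes $h$, so it
commutes with $\eta_h$. Thus $\str{\widehat\f}\times\inn H\le Q(Z)$.

Conversely, let $\widehat\f^{\,\eps}\widehat\a\in Q(Z)$, where
$\a\in\aut H$. Then $\a$ centralizes $\aut H_{(W)}$ for a sufficiently
large small subset $W$ of a basis of $H$. By Lemma \ref{inner}(i),
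$\a\in\inn H$.

Lemma \ref{cent} now gives $[Z,Q(Z)]\le\inn H$. Given $h\in H$, choose
an element $b$ of a basis of $H$ that occurs neither in $h$ nor in any
element of $U$. Let $\a\in\aut H$ take $b$ to $hb$ and fix the rest of
that basis. Then $\widehat\a\in Z$ and
$\a\eta_b\a\inv\eta_b\inv=\eta_h$. This proves the reverse inclusion.

(ii) If the piece has the form (a), take $W=U\cup\{z\}$. Then every
$\gamma$ preserves $H$ and fixes $z$ and $z'$. So it commutes with the
involution $\beta$ that inverts $z,z'$ and fixes $H$ pointwise. Thus
$\widehat\beta\in Q(Z)$, and $\widehat\beta\ne1,\widehat\f$ because
$\beta\in\Gamma_{(U)}$.

Let the piece be $\str x*K$ with $K\ne1$. Choose $h\in H\setminus\{1\}$
and an element $y$ of a basis of $K$, and take $W=U\cup\{x,y,h\}$. Every
$\gamma$ commutes with $\f$ and with $\tau_x\inv\f$, and so preserves
both $H$ and $K$ by Lemma \ref{cent}(i).

If $K=\str y$, use as before the involution $\beta$ that inverts $y$ and
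fixes $H$ and $x$. If $K$ is nonabelian, let $\beta_1$ conjugate $H$ by
$h$ and fix $\str x*K$ pointwise, and let $\beta_2$ conjugate $K$ by $y$
and fix $H*\str x$ pointwise. These automorphisms commute with each
other, with $\f$, and with every $\gamma$. Hence their images lie in
$Q(Z)$. An inner automorphism that fixes $x$ and preserves $H$ is
trivial, so $\str{\widehat\beta_1,\widehat\beta_2}\cong\Z^2$.
\end{proof}

\section{Isomorphisms of open subgroups}

Let $F^*$ be a second free group of infinite rank; a star will mark the
objects $\vk^*,\cB^*,\Gamma^*,G^*$ associated with it. An isomorphism
$\lambda:F\to F^*$ induces the isomorphism $\lambda_\#:G\to G^*$ that
takes $\widehat\s$ to the image of $\lambda\s\lambda\inv$. We fix open
subgroups $\Sigma\le G$ and $\Sigma^*\le G^*$ and an isomorphism
$\Delta:\Sigma\to\Sigma^*$.

\begin{Lem}\label{cont}
We have $\vk=\vk^*$, and both $\Delta$ and $\Delta\inv$ take open
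subgroups to open subgroups.
\end{Lem}

\begin{proof}
Choose a small $U\sle\cB$ with $|U|\ge2$ and $G_U\le\Sigma$. If
$\vk^*<\vk$, then Corollary \ref{sip}(ii) gives $\Delta(G_U)\le G^*_V$
for all finite $V\sle F^*$. This contradicts \eqref{hausdorff}. By
symmetry, $\vk=\vk^*$.

Again by symmetry, it suffices to show that $\Delta\inv(G^*_{U^*})$ is
open whenever $U^*\sle\cB^*$ is small and $G^*_{U^*}\le\Sigma^*$. Take
distinct $a,b,c\in\cB^*\setminus U^*$, and put
$$
\Omega_w=\Sigma^*\cap G^*_{\{a,b,cw\}}\qquad(w\in U^*\cup\{1\}).
$$
Uniqueness of lifts fixing $a$ and $b$ shows that
$\bigcap_w\Omega_w\le G^*_{U^*}$. The group $\Delta\inv(\Omega_1)$ has
index at most $\vk$ in $\Sigma$, and so contains $G_W$ for a small $W$.

The Nielsen automorphism $c\mapsto cw$ lies in $\Gamma^*_{(U^*)}$, so
$\Omega_w$ is conjugate to $\Omega_1$ in $\Sigma^*$. Therefore
$\Delta\inv(\Omega_w)$ contains $G_{W_w}$ for a set $W_w\sle F$ with
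$|W_w|=|W|$. The union $W'$ of the sets $W_w$ is small, and
$\Delta(G_{W'})\le G^*_{U^*}$.
\end{proof}

We can therefore fix small sets $U\sle\cB$ and $U^*\sle\cB^*$, each with
at least two elements, such that
$$
G_U\le\Sigma,\qquad \Delta(G_U)\le G^*_{U^*}\le\Sigma^*.
$$
Then $\Delta$ lifts to an embedding
$\widetilde\Delta:\Gamma_{(U)}\to\Gamma^*_{(U^*)}$. Put
$\cC=\cB\setminus U$. For $t\in\cC$, let $\f_t=\widetilde\Delta(\psi_t)$,
and let $H_t$ be the fixed subgroup of $\f_t$. Let $Z_t$ and $Z_t^*$ be
the centralizers of $\widehat\psi_t$ in $\Sigma$ and of $\widehat\f_t$
in $\Sigma^*$. By Lemma \ref{cont},
\begin{equation}\label{QtoQ}
\Delta(Z_t)=Z_t^*,\qquad\Delta(Q(Z_t))=Q(Z_t^*).
\end{equation}

\begin{Prop}\label{extremal}
For every $t\in\cC$ the involution $\f_t$ is extremal.
\end{Prop}

\begin{proof}
I. \emph{The group $H_t$ has rank $\vk$.} By Lemma \ref{cont} and
uniqueness of lifts, any small subset of $F^*$ is fixed pointwise by
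$\f_b$ for all $b\in\cC$ outside a small set. Suppose that $H_t$ has a
small basis. Then $H_t\le H_b$ for some $b\ne t$. The group $\sym\cC$ is
doubly transitive on $\cC$, and $\widetilde\Delta(\pi)H_c=H_{\pi c}$ for
$\pi\in\sym\cC$ and $c\in\cC$. It follows that all the groups $H_c$
coincide. But every element of $F^*$ lies in one of them. Thus $\f_t$ is
the identity, a contradiction.

II. \emph{The involution $\f_t$ has only one piece.} Otherwise
$F^*=H_t*R_1*R_2$, where $R_1,R_2$ are nontrivial and $\f_t$-invariant.
Since $H_t$ has rank $\vk$ and contains the small set $U^*$, we can
write
$$
H_t=H*R_1'*R_2',\qquad U^*\sle H,\quad R_k'\cong R_k.
$$
Let $\rho_k$ act as $\f_t$ on $R_k$ and trivially on the other four
factors. Let $\rho_k'$ be its conjugate by an involution that
interchanges $R_k$ with $R_k'$ and is trivial on the other factors. The
four involutions
$$
\f_t=\rho_1\rho_2,\qquad\rho_1'\rho_2,\qquad\rho_1\rho_2',\qquad
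\rho_1'\rho_2'
$$
are distinct, commute pairwise, are conjugate in $\Gamma^*_{(U^*)}$, and
have trivial product. Passing to $\Sigma^*$ and applying $\Delta\inv$,
we obtain four conjugates of $\widehat\psi_t$ that contradict Lemma
\ref{four}.

III. By \eqref{QtoQ} and Proposition \ref{quasi}(i) applied to $\psi_t$,
the group $Q(Z_t^*)$ is the direct product of a group of order two and a
free group. So it has only one involution and contains no copy of
$\Z^2$. By Proposition \ref{quasi}(ii), $\f_t$ is extremal.
\end{proof}

Let $N_t\le Z_t$ be the subgroup generated by $\widehat\psi_t$,
$\inn{M_t}$ and $\aut{M_t}_{(U)}$.

\begin{Lem}\label{local}
For every $t\in\cC$ there is an isomorphism $\lambda_t:F\to F^*$ such
that $\Delta$ agrees with $(\lambda_t)_\#$ on $N_t$.
\end{Lem}

\begin{proof}
Write $F^*=H_t*\str{t^*}$, where $\f_t$ inverts $t^*$. By \eqref{QtoQ}
and Proposition \ref{quasi}(i), $\Delta$ maps $\inn{M_t}$ onto
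$\inn{H_t}$. So there is an isomorphism $\lambda:M_t\to H_t$ with
$\Delta(\widehat\eta_m)=\widehat\eta_{\lambda m}$ for all $m\in M_t$.
Extend it to $F$ by $\lambda t=t^*$. Then $\Delta$ and $\lambda_\#$
agree on $\widehat\psi_t$ and on $\inn{M_t}$.

For $z\in Z_t$, both $\Delta(z)$ and $\lambda_\#(z)$ lie in
$\str{\widehat\f_t}\times\aut{H_t}$, and they act in the same way on
$\inn{H_t}$ by conjugation. Hence $z\mapsto\lambda_\#(z)\inv\Delta(z)$
is a homomorphism from $Z_t$ to $\str{\widehat\f_t}$. It is trivial on
$\aut{M_t}_{(U)}$, since this group has no subgroup of index two by
Corollary \ref{sip}(ii). So $\lambda_t=\lambda$ is as required.
\end{proof}

Say that $\delta\in\Gamma$ has \emph{small support} if, for some small
$W\sle\cB$, it preserves $\str W$ and fixes $\cB\setminus W$ pointwise.

\begin{Lem}\label{glue}
There is an isomorphism $\lambda:F\to F^*$ such that $\Delta$ agrees
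with $\lambda_\#$ on the images of $\sym\cC$ and of all elements of
$\Gamma_{(U)}$ with small support.
\end{Lem}

\begin{proof}
Take distinct $t,y\in\cC$, and let $d\in G$ be the image of
$\lambda_t\inv\lambda_y$. Then $d$ centralizes $N_t\cap N_y$.

Put $P=\str{\cB\setminus\{t,y\}}$. For $p\in P$, let $\omega_p$
conjugate $P$ by $p$ and fix $t$ and $y$. This automorphism is the
product of $\eta_p\in\inn{M_t}$ and the element $y\mapsto p\inv yp$ of
$\aut{M_t}_{(U)}$. Hence $\widehat\omega_p\in N_t$, and by symmetry
$\widehat\omega_p\in N_y$. The involutions $\widehat\psi_t$ and
$\widehat\psi_y$ also lie in $N_t\cap N_y$.

By Lemma \ref{cent}, $d=\widehat\psi_t^{\,\eps}\widehat\a$, where
$\a\in\aut{M_t}$ commutes with $\psi_y$ and with all $\omega_p$. The
same lemma, applied to $M_t=P*\str y$, gives $\a P=P$ and
$\a y=qy^{\pm1}q\inv$ with $q\in P$. Evaluating
$\a\omega_p=\omega_p\a$ on $P$, we get $\a p=p$. Evaluating it on $y$,
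we get $pqp\inv=q$. As $p\in P$ is arbitrary, $q=1$, and
$\a=\psi_y^{\eps'}$ for some $\eps'$.

Thus $\lambda=\lambda_t\psi_t^\eps$ and $\lambda_y\psi_y^{\eps'}$ induce
the same isomorphism $G\to G^*$. Since $\widehat\psi_t$ is central in
$N_t$ and $\widehat\psi_y$ is central in $N_y$, the maps $\Delta$ and
$\lambda_\#$ agree on both $N_t$ and $N_y$. These groups contain the
images of $\sym{\cC\setminus\{t\}}$ and $\sym{\cC\setminus\{y\}}$,
respectively. By (S2) the two maps agree on the image of $\sym\cC$.
Finally, an element of $\Gamma_{(U)}$ with small support is conjugate
under $\sym\cC$ to an element of $\aut{M_t}_{(U)}$.
\end{proof}

\begin{Th}\label{main}
Let $F$ and $F^*$ be free groups of infinite rank, and let
$\Sigma\le\out F$ and $\Sigma^*\le\out{F^*}$ be open subgroups, for
example subgroups of index at most the respective ranks. Then every
isomorphism $\Delta:\Sigma\to\Sigma^*$ is the restriction of
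$\lambda_\#$ for an isomorphism $\lambda:F\to F^*$, which is unique up
to an inner automorphism of $F$.
\end{Th}

\begin{proof}
Take $\lambda$ from Lemma \ref{glue}, and put
$\Theta=\lambda_\#\inv\Delta:\Sigma\to G$. We first show that $\Theta$
fixes $G_U$ pointwise.

Let $\s\in\Gamma_{(U)}$, and let $V\sle F$ be finite. Choose a small set
$W$ with $U\sle W\sle\cB$ and $V\sle\str W$. There is an automorphism
$\delta$ with small support that agrees with $\s$ on $W$. Indeed, if
$\vk>\aleph_0$, then $W$ lies in a small $W_1\sle\cB$ with
$\s\str{W_1}=\str{W_1}$. If $\vk=\aleph_0$, then $\str W$ and $\s\str W$
are free factors of equal rank in $\str{W_1}$ for some finite
$W_1\sle\cB$. In both cases the restriction of $\s$ to $\str W$ extends
to an automorphism of $\str{W_1}$, which we extend by the identity on
$\cB\setminus W_1$. By Lemma \ref{glue},
$\Theta(\widehat\delta)=\widehat\delta$.

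The subgroup
$$
\{\gamma\in\Gamma_{(W)}:\Theta(\widehat\gamma)\in G_V\}
$$
has index at most $\vk$ in $\Gamma_{(W)}$, and by Lemma \ref{glue} it
contains $\sym{\cB\setminus W}$. By Theorem \ref{key} it is all of
$\Gamma_{(W)}$. Taking $\gamma=\delta\inv\s$, we obtain
$$
\widehat\s\inv\,\Theta(\widehat\s)
=\widehat\gamma\inv\,\Theta(\widehat\gamma)\in G_V.
$$
Since $V$ is arbitrary, \eqref{hausdorff} gives
$\Theta(\widehat\s)=\widehat\s$.

Now let $s\in\Sigma$. For every $g$ in the open subgroup
$G_U\cap s\inv G_Us$ we have
$$
sgs\inv=\Theta(sgs\inv)=\Theta(s)\,g\,\Theta(s)\inv.
$$
So $s\inv\Theta(s)$ centralizes an open subgroup, and $\Theta(s)=s$ by
Lemma \ref{inner}(ii). The same lemma gives the uniqueness of $\lambda$.
\end{proof}

\begin{Cor}\label{complete}
For every free group $F$ of infinite rank, the group $\out F$ is
complete and determines the rank of $F$. More generally, every open
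subgroup of $\out F$ has trivial center, and its automorphism group is
its normalizer in $\out F$.
\end{Cor}

\begin{proof}
Combine Theorem \ref{main} with Lemma \ref{inner}(ii).
\end{proof}

Together with Khramtsov's theorem \cite{Khr}, this shows that $\out F$
is complete for every free group $F$ of rank at least three.

\end{document}
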